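# A Dichotomy for Weighted Model Counting with Forbidden Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganian et al. (SAT 2022) studied Bounded-ones Weighted Model Counting (BWMC) under signed twin-width, as part of the search for the weakest structural restrictions that make model counting tractable. We locate the boundary for every class of CNF formulas defined by finitely many forbidden induced subgraphs of the signed incidence graph, and more generally for every hereditary class definable in first-order logic. On each such class, either unweighted model counting is #P-hard, or BWMC can be solved in time $n^{O(\log^3 n)}$, with no restriction on the number of ones and no decomposition on the input. For a finite list of patterns, the criterion is explicit and decidable.

The algorithm rests on a theorem about arbitrary graphs whose minimal separators cannot spread out. That theorem also gives a quasi-polynomial algorithm for Maximum Weight Independent Set on graphs that exclude, as an induced minor, a fixed family of cycles sharing one vertex.

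## 1 Introduction

Model counting (#SAT) asks for the number of satisfying assignments of a CNF formula. In its weighted version, which underlies exact probabilistic inference, each model contributes the product of the weights of its literals. *Bounded-ones Weighted Model Counting* (BWMC) [9] further restricts the sum to models with at most $k$ true variables. Counting is #P-hard even under severe syntactic restrictions [6, 23, 24].

Positive results therefore tend to restrict the incidence graph, which records which variables occur in which clauses. Counting is fixed-parameter tractable in its treewidth [22] and its signed clique-width [8]. It takes polynomial time given a decomposition of bounded mim-width [21], and also for β-acyclic formulas, whose incidence graphs have no induced cycle longer than four [5, 19].

Ganian, Pokrývka, Schidler, Simonov and Szeider [9] describe the goal of this research as finding the most general graph properties that give tractability. They proved that BWMC is fixed-parameter tractable in $k$ plus the width of a given signed contraction sequence. They also showed that $k$ cannot be dropped, and asked for a parameter beyond signed clique-width that works for SAT alone.

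Each of these algorithms provides a sufficient condition. We look for a condition that is also necessary.

**Contributions.** We consider classes given by forbidden *patterns*, that is, forbidden induced subgraphs of the signed incidence graph. Finitely many patterns can express syntactic restrictions (Horn, monotone, bounded clause size, bounded occurrence), structural restrictions (no long induced path), and any conjunction of these.

Let $\mathcal P$ be a finite set of nonempty patterns, each with at most $g$ vertices, where $g\ge3$. A *witness* for $\mathcal P$ is a signed incidence graph $W$ such that

- $W$ has more edges than vertices,
- $W$ has girth greater than $g$, and
- the disjoint union of $g$ copies of $W$ is $\mathcal P$-free.

**Theorem 1.** *Let $\mathcal P$ be as above.*

*(a) If $\mathcal P$ has no witness, then BWMC on $\mathcal P$-free formulas can be solved in time $n^{O(\log^3 n)}$.*

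*(b) If $\mathcal P$ has a witness, then #SAT is #P-hard on $\mathcal P$-free formulas, even when the incidence graph has maximum degree three.*

*It is decidable which case holds.*

No class can have both properties unless all of #P has quasi-polynomial algorithms. Table 1 gives an overview.

| Problem on $\mathcal P$-free formulas | No witness | Witness |
|---|---|---|
| #SAT, weighted model counting, BWMC | $n^{O(\log^3 n)}$ | #P-hard |
| SAT, if the class is closed under sign changes and duplication | $n^{O(\log^3 n)}$ | NP-complete (Proposition 22) |

*Table 1. The classification. The bound $k$ is unrestricted.*

The classification extends from lists of patterns to logical definitions.

**Corollary 2.** *Let $\mathcal C$ be a hereditary class of formulas defined by a first-order sentence about signed incidence graphs. Then #SAT is #P-hard on $\mathcal C$, or BWMC on $\mathcal C$ can be solved in time $n^{O(\log^3 n)}$.*

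The algorithm branches on variables and, by inclusion–exclusion, on clauses. Its cost is governed by a parameter that we call depth. Our main structural result bounds the depth of *narrow* graphs, in which a minimal separator cannot have many vertices that are far apart on one of its sides. Both notions are defined in Section 3.

**Theorem 3.** *For every fixed $t\ge 2$, every $t$-narrow graph on $n$ vertices has depth $O(\log^3 n)$.*

This theorem reaches beyond finitely many patterns. It covers all formulas whose incidence graphs have no long induced cycle, a broad extension of β-acyclicity. It also applies to non-bipartite graphs. The *$t$-flower* consists of $t$ cycles of length $t+1$ sharing one vertex.

**Corollary 4.** *For every fixed $t\ge2$, Maximum Weight Independent Set can be solved in time $n^{O(\log^3 n)}$ on graphs without the $t$-flower as an induced minor.*

Bonnet and Chang [3] showed that this problem stays NP-hard when a certain planar induced minor is excluded, and asked which excluded graphs allow quasi-polynomial time. Cycles [12] and flowers of triangles [4] were among the known cases. Corollary 4 gives quasi-polynomial time for their common generalization.

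**Related work.** The closest analogue of Theorem 1 is the quasi-polynomial algorithm for independent sets in graphs without long claws, by Gartland et al. [11]. Lozin and Purcell [17] studied boundary classes of incidence graphs for SAT, and Lozin and Razgon [18] classified the finitely defined graph classes of bounded treewidth. We know of no earlier classification of this kind for model counting.

Several of our tools are borrowed. Inclusion–exclusion over clauses is due to Iwama [16]. Depth is a one-sided version of the neighbor-depth of Bergougnoux, Korhonen and Razgon [2], and we compute it as in [2, 7]. Progress is measured by counting short paths, following Gartland and Lokshtanov [10] and Pilipczuk, Pilipczuk and Rzążewski [20]. Lemma 16 adapts the Gyárfás path argument [14]. Our main new steps are Lemma 15 and the proof of Theorem 3, where vertices that have already been deleted certify that later branching makes progress.

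## 2 Preliminaries

Graphs are finite and simple, and $n$ denotes the number of vertices. We write $N^r[A]$ for the set of vertices within distance $r$ of $A$, and put $N[A]=N^1[A]$ and $N(A)=N[A]\setminus A$. A *ball* of radius $r$ is a set $N^r[v]$. A vertex set is *connected* if it is nonempty and induces a connected graph. Two sets *touch* if they intersect or an edge joins them. An *induced minor* is obtained by deleting vertices and contracting edges.

**Weighted model counting.** A formula $F$ consists of a set of variables and a multiset of clauses, none containing complementary literals. Empty clauses and unused variables are allowed. Given rational literal weights $w$, let
$$Z(F)=\sum_{\tau\text{ a model of }F} w(\tau)\,z^{|\tau^{-1}(1)|},$$
where $w(\tau)$ is the product of the weights of the literals made true by $\tau$. BWMC asks for the sum of the coefficients of $z^0,\dots,z^k$. Running times omit a factor polynomial in the length of the weights. #P-hardness refers to polynomial-time Turing reductions.

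**Patterns.** The *signed incidence graph* $G_F$ has the variables on one side and the clauses on the other. Each occurrence of a variable in a clause gives an edge, labeled with its sign. We identify $F$ with $G_F$.

A *pattern* is a signed incidence graph. A formula *contains* a pattern if it has an induced subgraph isomorphic to it, with sides and signs preserved. It is *$\mathcal P$-free* if it contains no member of $\mathcal P$. A class is *hereditary* if it is closed under induced subgraphs.

The third condition on a witness $W$ is equivalent to the following one:

(W) Every pattern in $\mathcal P$ has a connected component that is not contained in $W$.

**Lemma 5.** *A witness with the fewest vertices is connected, has minimum degree two, has a vertex of degree at least three, and has $2^{O(g)}$ vertices.*

*Proof.* Call the number of edges minus the number of vertices the *excess*. Every induced subgraph of a witness with positive excess is a witness. So a smallest witness is connected and has minimum degree $d\ge2$.

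If $d\ge3$, the witness has at least $2d$ vertices, being bipartite. Deleting a vertex of degree $d$ then leaves excess at least $d(d-2)-(d-1)>0$. Hence $d=2$, and the excess is exactly one. The graph therefore consists of one or two vertices of degree at least three, joined by at most three threads of vertices of degree two.

Consider subpaths with $g$ edges in the interior of one thread, all read in the same direction. They have at most $2^{g+1}$ different sequences of sides and signs. If two of them agree, remove the part between their starting points and identify those points. This preserves the excess, keeps the girth above $g$, and creates no new connected induced subgraph with at most $g$ vertices. It would give a smaller witness, so each thread has length $2^{O(g)}$. ∎

This proves the decidability statement in Theorem 1.

## 3 The Depth of Incidence Graphs

From now on, every graph comes with a set of *marked* vertices that covers all edges. Induced subgraphs inherit the marks. In an incidence graph we mark the clauses; for independent set problems we mark every vertex. Put
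$$R(v)=\begin{cases}N[v]&\text{if $v$ is marked,}\\ \{v\}&\text{otherwise.}\end{cases}$$

**Definition 6.** The empty graph has depth $0$. The depth of a disconnected graph is the largest depth of a component. For connected $G$,
$$\operatorname{depth}(G)=\min_{v\in V(G)}\max\{\operatorname{depth}(G-v),\ 1+\operatorname{depth}(G-R(v))\}.$$

Applying the definition to the component of $v$ shows that, for every graph $G$ and vertex $v$,
$$\operatorname{depth}(G)\le\max\{\operatorname{depth}(G-v),\ 1+\operatorname{depth}(G-R(v))\}.\tag{1}$$

Depth does not increase when we pass to an induced subgraph $H$. To see this, use induction on $|V(G)|$, assume that $G$ is connected, and take an optimal $v$ for $G$. If $v\notin V(H)$, then $H$ is an induced subgraph of $G-v$. Otherwise apply (1) to $H$ and $v$.

**Proposition 7.** *BWMC can be solved in time $n^{O(d)}$, where $d=\operatorname{depth}(G_F)$.*

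*Proof.* We first test whether a graph has depth at most $d$, one component at a time. In a component $G$, we search recursively for a vertex $v$ with $\operatorname{depth}(G-R(v))\le d-1$. If none exists, we reject. Otherwise, by (1) and monotonicity, $G$ has depth at most $d$ exactly when $G-v$ does, so we continue with $G-v$. There are at most $n^2$ calls with bound $d-1$, which gives time $n^{O(d)}$. We find $d$ by trying increasing values.

Absorb the factor $z$ into the weights of the positive literals. The polynomial $Z$ is multiplicative over components. For connected $F$, find $v$ as above. Write $F[\tau]$ for the formula obtained by deleting the variables assigned by $\tau$ and the clauses it satisfies.

If $v$ is a variable, then
$$Z(F)=w(v)\,Z(F[v\mapsto1])+w(\neg v)\,Z(F[v\mapsto0]).$$
If $v$ is a clause, let $\tau$ be the unique assignment to its variables that falsifies it. Then
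$$Z(F)=Z(F-v)-w(\tau)\,Z((F-v)[\tau]).$$
Every restricted formula here is an induced subgraph of $G_F-R(v)$, so it has depth at most $d-1$. Processing all components and all successive deletions thus takes at most $n^2$ depth tests and $2n$ calls with bound $d-1$. All coefficients have polynomial length. ∎

**The branching game.** We bound depth by a game. In a *move*, we choose a vertex $v$ of the current graph. An adversary then deletes either $v$, at no cost, or $R(v)$, at cost one. We can *force* a property at cost $s$ if we have a strategy that reaches a graph with this property while paying at most $s$. By (1), the original depth is then at most $s$ plus the largest depth of a final graph.

Good moves come from the following observation.

**Lemma 8.** *Let $Q,Q'$ be independent random sets of at most $s$ vertices that touch with probability at least $p$. Then there is a vertex $v$ such that $\Pr[R(v)\cap Q\neq\emptyset]$ or $\Pr[R(v)\cap Q'\neq\emptyset]$ is at least $p/(2s)$.*

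*Proof.* Every edge has a marked end. So if the sets touch, some vertex $v$ in one of them has $R(v)$ meeting the other. The claim follows from independence and a union bound. ∎

**Narrow graphs.** Let $t\ge2$.

**Definition 9.** A *$t$-spindle* is a triple $(A,X,K)$ of disjoint vertex sets such that

- $A$ and $K$ are connected and do not touch,
- $X\subseteq N(A)\cap N(K)$ and $|X|=t$, and
- any two vertices of $X$ are at distance greater than $t$ in $G[K\cup X]$.

A graph is *$t$-narrow* if it has no $t$-spindle.

Induced subgraphs of $t$-narrow graphs are $t$-narrow.

**Lemma 10.** *Let $G$ be $t$-narrow.*

*(a) Let $A,K$ be connected sets that do not touch, and let $X\subseteq N(A)\cap N(K)$. Then $X$ is covered by fewer than $t$ balls of radius $t$ in $G[K\cup X]$, with centers in $X$.*

*(b) Let $A,B$ be connected sets at distance greater than $t$. Then there are no $t$ pairwise non-touching connected sets that each touch both $A$ and $B$.*

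*Proof.* For (a), take a maximal subset of $X$ with pairwise distances greater than $t$ in $G[K\cup X]$. Any $t$ of its vertices would give a spindle.

For (b), suppose such sets exist. In the $i$-th one, take a shortest path $P_i$ from $N[A]$ to $N[B]$. It has at least two vertices. Its first vertex $x_i$ lies in $N(A)$, and its other vertices avoid $N[A]$. Put $X=\{x_1,\dots,x_t\}$ and $K=B\cup\bigcup_i V(P_i-x_i)$. A path in $G[K\cup X]$ between two vertices of $X$ must visit $B$, so it has length at least $2t$. Thus $(A,X,K)$ is a spindle. ∎

The next lemma connects narrowness with witnesses.

**Lemma 11.** *Let $g\ge3$. A bipartite graph that is not $g$-narrow has an induced subgraph with girth greater than $g$ and more edges than vertices.*

*Proof.* Take a $g$-spindle $(A,X,K)$ and keep only three vertices of $X$. They are pairwise non-adjacent. Let $T_A$ and $T_K$ be minimal connected induced subgraphs of $G[A\cup X]$ and $G[K\cup X]$ that contain $X$.

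Both are trees. Otherwise one of them has a 2-connected block, which has at least four vertices because the graph is bipartite. Deleting the edges of that block leaves one component for each of its vertices. One of these components avoids $X$ and can be removed, contradicting minimality.

The union of the two trees is an induced subgraph. They share exactly three vertices and no edges, so the union has one more edge than it has vertices. Each of its cycles contains a path of $T_K$ between two vertices of $X$, and so is longer than $g$. ∎

**Comparison to Existing Measures.** In a $t$-spindle, shortest paths through $A$ and through $K$ between two vertices of $X$ form an induced cycle longer than $t$. Graphs without such cycles are therefore $t$-narrow.

In particular, β-acyclic formulas are 4-narrow. They have unbounded mim-width [5]. They also have unbounded signed twin-width, since they include complete incidence graphs with arbitrary signs.

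**Proposition 12.** *A graph without the $t$-flower as an induced minor is $3t$-narrow.*

*Proof.* Let $(A,X,K)$ be a $3t$-spindle, and measure distances in $G[K\cup X]$. For each $x\in X$, choose a nearest other vertex $f(x)\in X$ and a shortest path $P_x$ from $x$ to $f(x)$. The graph with edges $xf(x)$ is 3-colorable, since none of its subgraphs has more edges than vertices. So there is $I\subseteq X$ with $|I|=t$ and $f(I)\cap I=\emptyset$.

For distinct $x,y\in I$, no vertex $u$ of $P_y$ is within distance $t$ of $x$. Otherwise the choice of $f(y)$ would give $\operatorname{dist}(u,f(y))\le t$, and hence $\operatorname{dist}(x,f(y))\le2t$.

Let $Q_x$ consist of the first $t$ vertices of $P_x$. The union of $A$ with all $P_x-Q_x$, for $x\in I$, is connected. The paths $Q_x$ are induced and pairwise non-touching, and exactly their ends have neighbors in this union. Contracting the union gives the $t$-flower. ∎

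Depth is also small on classes of bounded signed clique-width, because these have bounded mim-width [25]. The following bound parallels those of [2].

**Proposition 13.** *Graphs of mim-width at most $k\ge1$ have depth $O(k^2\log^2 n)$.*

*Proof.* A branch decomposition gives a cut with at most $2n/3$ vertices on each side, whose crossing edges contain no induced matching of size $k+1$. Among any $k+1$ crossing edges, two touch. So two independent uniformly random crossing edges touch with probability at least $(k+1)^{-2}$.

By Lemma 8, there is always a move that, if paid for, removes an $\Omega(k^{-2})$ fraction of the remaining crossing edges. We remove them all at cost $O(k^2\log n)$ and recurse on both sides. ∎

## 4 Quasi-Polynomial Algorithm for BWMC

We first learn to spread out a given set of vertices, and then to disconnect two distant connected sets. Together these operations break any narrow graph into smaller components. Hidden constants depend only on $t$ and on the other fixed quantities in each statement.

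**Lemma 14 (Scattering).** *Fix $r\ge1$ and $\varepsilon>0$. In a $t$-narrow graph with a given vertex set $X$, we can force at cost $O(\log n)$ that every ball of radius $r$ contains at most $\varepsilon|X|$ vertices of $X$.*

*Proof.* For $(u,v)\in X^2$, let $\mathcal B(u,v)$ be the set of $u$–$v$ paths of length at most $2r$ in the current graph. Paths of length zero are included. The potential
$$\Phi=\sum_{(u,v)\in X^2}\ln\bigl(1+|\mathcal B(u,v)|\bigr)$$
is $O(|X|^2\log n)$ and never increases.

Suppose some ball of radius $r$ meets $X$ in a set $Y$ with $|Y|>\varepsilon|X|$. Define a random path by choosing $u,v\in Y$ independently and uniformly, and then a uniform member of $\mathcal B(u,v)$.

**Claim.** *Two independent such paths touch with probability at least $(t(t+2))^{-2}$.*

*Proof of the claim.* Let $J$ consist of two poles joined by $t$ internally disjoint threads, each with $t+2$ edges. Number the edges along each thread by *levels* $1,\dots,t+2$. Map the vertices of $J$ independently and uniformly to $Y$. For each edge, independently choose a uniform path of length at most $2r$ between the images of its ends. Disjoint edges of $J$ receive independent paths with the distribution above. It suffices to show that, in every outcome, some two disjoint edges receive touching paths.

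Suppose not, and consider the graph induced by all chosen paths. Let $A$ be the union of the paths of level $1$, and $B$ that of level $t+2$. Both are connected. The levels of touching paths differ by at most one, so $A$ and $B$ are at distance at least $t+1$. The remaining paths form $t$ pairwise non-touching connected sets, one for each thread, and each meets $A$ and $B$. This contradicts Lemma 10(b). ◁

By Lemma 8, some $R(v)$ meets the random path with probability at least a constant $\eta>0$. We move at $v$.

If a set of $b\ge1$ paths loses a fraction $f$ of its members, its contribution to $\Phi$ drops by at least $bf/(1+b)\ge f/2$. A paid move therefore lowers $\Phi$ by at least $\eta|Y|^2/2\ge\eta\varepsilon^2|X|^2/2$. We repeat until no offending ball remains. Every move deletes a vertex, and only $O(\log n)$ moves are paid for. ∎

**Lemma 15 (Cutting).** *Let $A,B$ be connected sets at distance greater than $t+1$ in a $t$-narrow graph $G$. We can force at cost $O(\log^2 n)$ that no component meets both $A$ and $B$.*

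*Proof.* Throughout, $A$, $B$, $N(A)$ and $N[A]$ refer to $G$, even after some of their vertices have been deleted.

For the current graph $H$, let $X(H)$ be the set of vertices $x\in N(A)$ from which a path in $H$ leads to $B$ and avoids $N[A]$ after $x$. This set only shrinks as vertices are deleted. If it is empty, then $H$ has no path from $A$ to $B$.

Apply Lemma 14 to $X(H)$ with $r=t$ and $\varepsilon=1/(2t)$, and call the resulting graph $H'$. For each $x\in X(H')$ choose a path as in the definition. Let $K$ be the union of $B$ and these paths, without their first vertices. In $G$, the set $K$ is connected and does not touch $A$.

By Lemma 10(a), fewer than $t$ balls of radius $t$ in $G[K\cup X(H')]$, centered in $X(H')$, cover $X(H')$. These balls avoid $B$, because their centers are adjacent to $A$. Since $K\setminus B\subseteq V(H')$, each of them lies in a ball of radius $t$ of $H'$. Hence $|X(H')|\le|X(H)|/2$. After $O(\log n)$ repetitions the set is empty. ∎

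**Lemma 16.** *Let $G$ be connected and $t$-narrow, and let $m>0$. At least one of the following holds.*

*(i) There are two connected sets, each with at least $m$ vertices, at distance greater than $t+1$.*

*(ii) There is a union $S$ of fewer than $t$ balls of radius $2t+2$ such that every component of $G-S$ has fewer than $m$ vertices.*

*Proof.* Suppose both fail. Call a set $Y$ *small* if fewer than $t$ balls of radius $t+1$ cover it.

Let $Y$ be small. As (ii) fails, $G-N^{t+1}[Y]$ has a component with at least $m$ vertices. As (i) fails, all such components lie in one component of $G-Y$, which we call $\kappa(Y)$. For small sets $Y\subseteq Y'$ we have $\kappa(Y')\subseteq\kappa(Y)$. Consequently, if $K=\kappa(Y)$, then $N(K)\subseteq Y$ and $K=\kappa(N(K))$.

Consider pairs $(A,K)$ such that $A$ is connected, $K$ is a component of $G-N[A]$, and $K=\kappa(N(K))$. Here $N(K)$ is covered by fewer than $t$ balls of radius $t$, by Lemma 10(a). Such pairs exist: take $A=\{a\}$ and $K=\kappa(N[a])$. Choose one with $|K|$ minimum.

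As $G$ is connected, there is $v\in N(K)$. The set $Y=N(K)\cup N[v]$ is small. Now $K'=\kappa(Y)$ lies in $K$, so it is a component of $G[K\setminus N(v)]$, and hence of $G-N[A\cup\{v\}]$. The set $A\cup\{v\}$ is connected, and $|K'|<|K|$. This contradicts the choice of $(A,K)$. ∎

In case (ii), removing the balls may be too expensive, and scattering may merely expose new balls of the same kind. The next proof shows that this can happen only $O(\log n)$ times.

**Theorem 3 (restated).** *For every fixed $t\ge 2$, every $t$-narrow graph on $n$ vertices has depth $O(\log^3 n)$.*

*Proof.* Put $\delta=1/(4t^3)$, $\rho=2t+2$ and $r=2\rho+t$. We force, at cost $O(\log^2 n)$, that every component has at most $(1-\delta)n$ vertices. Recursing on the components proves the theorem.

First use Lemma 14 to ensure that every ball of radius $\rho$ has at most $n/(4t)$ vertices. Later deletions preserve this. Let $U$ be the current vertex set, and repeat the following round.

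1. Use Lemma 14 to ensure that every ball of radius $r$ contains at most $|U|/(2t)$ vertices of $U$.
2. Stop if no component has more than $(1-\delta)n$ vertices. Otherwise let $H$ be that component, and apply Lemma 16 to $H$ with $m=\delta n$.
3. In case (i), apply Lemma 15 to the two sets and stop. Every component now avoids one of them, so it has at most $(1-\delta)n$ vertices.
4. In case (ii), keep in $U$ only the vertices within distance $r$ in $H$ of the center of one of the balls.

Step 4 at least halves $|U|$. By the following claim there are thus $O(\log n)$ rounds, and the total cost is $O(\log^2 n)$.

**Claim.** *The set $U$ is nonempty after every execution of Step 4.*

*Proof of the claim.* Write $H_j$ for the large component in round $j$, and $S_j$ for the union of its balls. Each $H_j$ has more than $n/2$ vertices, so $H_j\subseteq H_i$ for $i\le j$.

Fix $j$. Since $|S_j|\le n/4$, the components of $H_j-S_j$ have at least $n/2$ vertices in total. Each of them touches one of the balls. So some ball $B$ of round $j$, with center $c$, touches a family $\mathcal D$ of these components with at least $n/(2t)$ vertices in total. We show that $c$ survives Step 4 in every round $i\le j$.

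This is clear for $i=j$. Suppose that for some $i<j$, the distance in $H_i$ from $c$ to every center of round $i$ exceeds $r$. Then, in $H_i$, the connected set $B$ is at distance greater than $r-2\rho=t$ from every ball of round $i$. In particular it lies in one component $D$ of $H_i-S_i$, and $|D|<\delta n$.

Each member of $\mathcal D$ has fewer than $\delta n$ vertices. So at least
$$\frac{n/(2t)-\delta n}{\delta n}=2t^2-1$$
members are not contained in $D$. Each of these is connected and touches $B$, and therefore meets $S_i$. At least $t$ of them meet the same ball $A$ of round $i$.

These $t$ sets are pairwise non-touching, being components of an induced subgraph. Together with $A$ and $B$, they contradict Lemma 10(b) in $H_i$. ◁

This completes the proof. ∎

*Proof of Corollary 4.* Mark all vertices. Proposition 12 and Theorem 3 give depth $O(\log^3 n)$. Run the algorithm of Proposition 7 with the recurrence $\alpha(G)=\max\{\alpha(G-v),\,w(v)+\alpha(G-N[v])\}$, adding over components. ∎

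It remains to deal with disconnected patterns. A similar reduction for independent sets appears in [10].

**Lemma 17.** *Let $P$ be a fixed pattern with components $P_1,\dots,P_q$. In a $P$-free formula, we can force at cost $O(\log n)$ that the formula is $P_i$-free for some $i$.*

*Proof.* Let $m_i\le n^{|V(P)|}$ be the number of vertex sets inducing $P_i$. While all $m_i$ are positive, choose one such set for each $i$, independently and uniformly. Two of them always touch, since otherwise their union induces $P$. So some fixed pair touches with probability at least $q^{-2}$.

Lemma 8 gives a move that, if paid for, reduces one of the $m_i$ by a constant fraction. No $m_i$ ever increases, so this happens $O(\log n)$ times. ∎

*Proof of Theorem 1(a).* Apply Lemma 17 to each pattern in turn. The resulting graph satisfies (W), and so do its induced subgraphs. Since there is no witness, Lemma 11 shows that it is $g$-narrow. By Theorem 3, the original formula has depth $O(\log^3 n)$. Proposition 7 finishes the proof. ∎

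## 5 Tightness

Suppose that $\mathcal P$ has a witness, and fix a smallest one, $W$. By Lemma 5 it has minimum degree two and a vertex $b$ of degree at least three. This vertex may be a variable or a clause. Fix three edges at $b$ and call them *ports* $1,2,3$. We have no control over the signs in $W$, so the reduction must work for all of them.

A signed incidence graph $G$ *folds into* $W$ if there is a homomorphism from $G$ to $W$ that preserves sides and signs and is injective on the neighborhood of each vertex.

**Lemma 18.** *If $G$ folds into $W$, then $G$ is $\mathcal P$-free.*

*Proof.* Paths of $G$ map to non-backtracking walks of $W$. Let $Q$ be a connected set of at most $g$ vertices. If two vertices of $Q$ had the same image, or two non-adjacent ones had adjacent images, then $W$ would have a cycle of length at most $g$. So $W$ contains $G[Q]$, and the lemma follows from (W). ∎

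**Lemma 19.** *For any ports $i,j$, some non-backtracking walk in $W$ starts by leaving $b$ through $i$ and ends by entering $b$ through $j$.*

*Proof.* Form a digraph whose nodes are the directed edges of $W$. For $u\neq x$, add an arc from $(u,v)$ to $(v,x)$ with value $1/(\deg v-1)$. Every node has total incoming and outgoing value one. Hence every weak component is strongly connected. The six directed ports lie in one weak component, since each entering port has arcs to the other two leaving ports. ∎

We build formulas from copies of $b$, called *terminals*. To join port $i$ of one terminal to port $j$ of another, we add a new path whose sides and signs follow a fixed walk from Lemma 19. If each port of each terminal is used at most once, the result folds into $W$ and has maximum degree at most three.

**Spins and weights.** Write $[\cdot]$ for the indicator of a condition. The number of models of a formula $G$ equals
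$$\sum_{\sigma:V(G)\to\{0,1\}}\ \prod_{\text{clauses }c}(-1)^{\sigma(c)}\prod_{\text{edges }cx}\Bigl(1-[\sigma(c)=1]\,[\sigma(x)\text{ satisfies }c]\Bigr).\tag{2}$$
Indeed, once the variables are fixed, summing over the *spin* $\sigma(c)$ gives $1$ if $c$ is satisfied and $0$ otherwise.

For $\alpha,\beta\in\{0,1\}$, let $E_{\alpha\beta}$ be the $2\times2$ matrix with a zero in position $(\alpha,\beta)$ and ones elsewhere. Summing (2) over the interior of a path between terminals gives a product of such matrices. There is one factor for each interior clause and, if $b$ is a clause, one for each end edge.

Every nonempty product of this kind is a nonnegative integer matrix with determinant $\pm1$. It has a positive row and a positive column, and hence at most one zero.

We allow a terminal $v$ with an unused port to carry a *weight* $\omega\in\mathbb Q^2$. This multiplies each summand of (2) by $\omega_{\sigma(v)}$. Weights can be removed by interpolation, in the manner of [23, 24].

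**Lemma 20.** *If the number of distinct weights is bounded by a constant, the weighted sum can be computed in polynomial time with an oracle for #SAT on formulas of maximum degree three that fold into $W$.*

*Proof.* Take a walk from Lemma 19 that leaves through the unused port and returns through a different port. Attach a pendant path that follows this walk $\ell\ge1$ times. If $b$ is a clause, continue for one more edge of the walk, so that the path ends in a variable. The formula still folds into $W$.

This path contributes the weight $LM^\ell\mathbf 1$. Here $L$ is invertible, $M$ is a nonempty product of matrices $E_{\alpha\beta}$, and $\mathbf 1=(1,1)^{\mathsf T}$.

These vectors are pairwise linearly independent. Otherwise $M^s\mathbf 1=\mu\mathbf 1$ for some $s\ge1$. Both $M^s$ and its inverse are integer matrices, so $\mu=\pm1$. But $M^s$ has a row with sum at least two.

Group the weighted terminals by weight and unused port. The weighted sum is a homogeneous polynomial of degree at most $n$ in the weight vector of each group. Letting $\ell$ range over $1,\dots,n+1$, independently for each group, determines it by interpolation. ∎

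**Links.** A *link* from port $i$ to port $j$ is a sequence of paths joined at weighted terminals, each of which uses two different ports. Its matrix is $K_0D_1K_1\cdots D_sK_s$. The $K_h$ are the matrices of the paths, and the $D_h$ are diagonal matrices of our choice.

Two matrices are *equivalent* if they differ by multiplying rows and columns by nonzero numbers. A matrix whose only zero is in position $(\alpha,\beta)$ is equivalent to $E_{\alpha\beta}$.

**Lemma 21.** *Between any two ports there is*

*(a) a **rigid** link, whose matrix is equivalent to a permutation matrix, and*

*(b) a **soft** link, whose weights can be chosen, for any rational $\lambda$, so that its matrix is equivalent to $\bigl(1+\lambda[x=a][y=a']\bigr)_{x,y}$. The values $a,a'\in\{0,1\}$ do not depend on $\lambda$.*

*Proof.* For $D=\operatorname{diag}(d_0,d_1)$ we have
$$(E_{\alpha\beta}DE_{\beta\gamma})_{xy}=d_{1-\beta}+d_\beta[x\ne\alpha][y\ne\gamma],\tag{T}$$
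$$(E_{\alpha\beta}DE_{1-\beta,\gamma})_{xy}=d_\beta[x\ne\alpha]+d_{1-\beta}[y\ne\gamma].\tag{S}$$
We call the junction between the two factors type T or type S accordingly. Either junction can be *merged* into a single factor:

- In (T), the choice $d_{1-\beta}=1$, $d_\beta=-1$ gives $E_{1-\alpha,1-\gamma}$.
- In (S), the choice $d_0=d_1=1$ gives a matrix equivalent to $E_{\alpha\gamma}$.

Row and column factors inside a longer link can be absorbed into the neighboring diagonal matrices.

We first construct, for any ports $i,j$, a link $\Lambda_{ij}$ whose matrix has exactly one zero. Use two paths, with matrices $K,K'$, and one intermediate terminal. There are three cases.

- If both matrices have a zero, merge them.
- Suppose only $K$ has a zero; the case of $K'$ is symmetric. For invertible $D$, one row of $KDK'$ is a nonzero multiple of a row of $K'$. Choose $D$ invertible so that one entry of the other row vanishes. The remaining entry is nonzero by invertibility.
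- If both are positive, take $D=\operatorname{diag}(1,-d)$. Entry $(x,y)$ vanishes exactly when $d=(K_{x0}/K_{x1})(K'_{0y}/K'_{1y})$. Each ratio takes two distinct positive values, so the largest of the four products occurs only once. Choose it as $d$.

Two of $\Lambda_{11},\Lambda_{21},\Lambda_{31}$ have their zero in the same row. Reversing one and appending the other gives a block $\Theta$ from port 1 to port 1, with a junction of type T. Now consider the link
$$\Lambda_{i2}\ \Theta\ \Lambda_{22}\ \Theta\ \Lambda_{22}\ \Theta\ \Lambda_{2j}.$$
The types of the junctions between its one-zero factors form a word with at least three letters T.

Merging an S deletes that letter. Merging a T deletes it and switches the types of its neighbors. We first delete every S. We then repeatedly merge the first T and the S that this creates, until TTT or TTTT remains. From there we can reach either single letter:
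$$\mathrm{TTT}\to\mathrm{SS}\to\mathrm S,\qquad \mathrm{TTT}\to\mathrm{ST}\to\mathrm T,$$
$$\mathrm{TTTT}\to\mathrm{STT}\to\mathrm{TT}\to\mathrm S,\qquad \mathrm{TTTT}\to\mathrm{SST}\to\mathrm{ST}\to\mathrm T.$$
At a final S, the choice $d_0=1$, $d_1=-1$ gives (a). At a final T, the choice $d_{1-\beta}=1$, $d_\beta=\lambda$ gives (b). ∎

*Proof of Theorem 1(b).* We reduce from counting the independent sets of a cubic graph $\Gamma$, which is #P-hard [13].

For each vertex $v$ of $\Gamma$, take a terminal $b_v$. For each edge $e$ at $v$, join a different port of $b_v$ by a rigid link to port 1 of a new terminal $b_{v,e}$. For each edge $e=uv$, join the second ports of $b_{u,e}$ and $b_{v,e}$ by a soft link. Port 3 of every $b_{v,e}$ is unused, so these terminals may carry weights.

Let $x_v$ be the spin of $b_v$. The rigid links make the spin of $b_{v,e}$ equal to $x_v$ or to $1-x_v$, according to the port used. Up to nonzero factors that depend on one spin only, the edge $e=uv$ therefore contributes $1+\lambda_e[x_u=a_e][x_v=a'_e]$, for fixed $a_e,a'_e$.

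Let $y$ be a positive integer. Choose $1+\lambda_e=y$ if $a_e=a'_e$, and $1+\lambda_e=1/y$ otherwise. The product $[x_u=a_e][x_v=a'_e]$ equals $\pm x_ux_v$ plus an affine function, with sign $+$ exactly when $a_e=a'_e$. So the edge contributes $y^{x_ux_v}$, again up to nonzero factors depending on one spin.

Use the weights of the terminals $b_{v,e}$ to cancel all these factors, including the signs of clause terminals. The weighted sum becomes
$$p(y)=\sum_{x\in\{0,1\}^{V(\Gamma)}}\ \prod_{uv\in E(\Gamma)}y^{x_ux_v}.$$
Each weight depends only on $y$ and on one of constantly many positions in the gadgets. By Lemmas 18 and 20, the oracle lets us evaluate the polynomial $p$ at $1,\dots,|E(\Gamma)|+1$. Its constant coefficient is the number of independent sets of $\Gamma$. ∎

As an example, forbid finitely many ordinary graphs, regardless of sides and signs. Case (a) holds exactly when one of them has only paths and subdivided claws as components.

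Indeed, with suitable sides and signs such a graph folds into any smallest witness, contradicting Lemma 18. If there is no such graph, then two vertices joined by three sufficiently long paths of equal length form a witness.

For classes that ignore signs and multiplicities, the same criterion classifies the decision problem. *Duplicating* a vertex means adding a new vertex with the same neighbors.

**Proposition 22.** *Suppose the $\mathcal P$-free formulas are closed under changing signs of edges and duplicating vertices. If $\mathcal P$ has a witness, then SAT is NP-complete on these formulas.*

*Proof.* We reduce from 3-edge-coloring of a cubic graph $\Gamma$ [15]. Take a terminal for each vertex of $\Gamma$ and a path for each edge. This formula is $\mathcal P$-free by Lemma 18.

Triple each variable, so that it holds one of eight values. By duplicating a clause and choosing signs, we can impose any constraint on the at most three values next to it, with at most $2^9$ clauses.

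Let each path carry one of three colors. Let each terminal require different colors on its three paths. A clause terminal does this directly. A variable terminal stores one of the six permutations of the colors, and each adjacent clause reads off one color. The formula is satisfiable exactly when $\Gamma$ is 3-edge-colorable. ∎

*Proof of Corollary 2.* We use a theorem of Atserias, Dawar and Grohe [1]. Let $\mathcal D$ be a class of finite structures of bounded degree, closed under induced substructures and disjoint unions. Then every first-order sentence preserved under extensions within $\mathcal D$ is equivalent on $\mathcal D$ to an existential sentence.

Let $\mathcal D$ consist of the signed incidence graphs of maximum degree at most three, and apply the theorem to the negation of the sentence defining $\mathcal C$. It follows that $\mathcal D\setminus\mathcal C$ has a finite set $\mathcal P$ of minimal members. We may assume that $\mathcal C$ is nonempty, so these patterns are nonempty.

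Every member of $\mathcal C$ is $\mathcal P$-free, and every $\mathcal P$-free member of $\mathcal D$ belongs to $\mathcal C$. Hence both cases of Theorem 1 transfer to $\mathcal C$. ∎

## 6 Concluding Remarks

Among restrictions given by finitely many patterns, model counting has a single source of hardness: a graph of large girth with more edges than vertices, which the patterns allow to be repeated. Without one, a single branching algorithm runs in quasi-polynomial time. Weights, the bound on ones, and dense parts of the formulas play no role in the classification.

Several questions remain open. We do not know whether Theorem 1(a) holds with polynomial running time. Our dependence on depth is $n^{O(d)}$, so we do not settle the fixed-parameter question of [9]. Theorem 1 does not classify arbitrary hereditary classes. Finally, a classification of SAT for arbitrary signed patterns would need more tractable cases, since Horn and 2-CNF formulas both have witnesses.
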